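# A short proof of the Arezzo–Ghigi–Pirola theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arezzo, Ghigi and Pirola proved that a Fano manifold is Kähler–Einstein if it has sufficiently ramified Galois quotients that are Kähler–Einstein. We give a short proof of all four forms of their theorem. It consists of one monotonicity lemma, used both on the manifold and on its quotients, and one pointwise application of $\log x\le x$. The only substantial input is the classical openness and compactness theory of the continuity method. The proof also removes the assumption that the ramification divisors are proportional to the canonical class.

## 1. Introduction

Let $M$ be a Fano manifold and $G\subset\operatorname{Aut}(M)$ a compact group. Let $G_1,\dots,G_k\subset G$ be finite subgroups with smooth quotients
$$\pi_i:M\to M_i=M/G_i .$$
Put $d_i=|G_i|$. Let $R_i$ be the ramification divisor of $\pi_i$, with multiplicities, and let $f_i$ denote a local equation of $R_i$.

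**Theorem A** (Arezzo–Ghigi–Pirola [1]). *Suppose that each $M_i$ is a Kähler–Einstein Fano manifold and that $R_i=-\beta_iK_M$ in homology, with $\beta_i>0$. Put $\beta=\min\beta_i$. Then $M$ has a Kähler–Einstein metric in each of the following cases.*

*(a) $R_1\cap\dots\cap R_k=\emptyset$.*

*(b) The reduced divisors of the $R_i$ are smooth and meet transversally, and $\sum_i 1/(d_i-1)>1/\beta$.*

*(c) $k=1$ and $\beta>d_1-1$.*

*(d) $c>1/\beta$, where $c$ is the supremum of the $a\ge0$ for which $(\sum_i|f_i|^2)^{-a}$ is locally integrable on $M$.*

These are Theorems 2.3, 2.6, 2.5 and Proposition 2.4 of the arXiv version of [1].

### Previous proofs

The proof in [1] quotes the lower bound for the Ding functional on each $M_i$, which goes back to Bando–Mabuchi [4] and Ding–Tian [12]. It extends the functionals to continuous potentials by Bedford–Taylor theory and lifts the bound to $M$. It concludes with three Hölder arguments, Tian's $\alpha$-invariant and the continuity method. Cases (b) and (c) also use the Chevalley–Shephard–Todd theorem. Ghigi and Kollár [13] extended this proof to orbifolds.

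The quoted lower bound is itself substantial. When $M_i$ has holomorphic vector fields, as in the basic case $M_i=\mathbb P^n$, its standard proofs need either a bifurcation analysis [4] or Berndtsson's convexity theorem along weak geodesics [6].

There are later approaches for a single covering. Li–Sun [15] use conical metrics, and Arezzo–Della Vedova–Shi [2] use the Chen–Cheng existence theorem. Dervan [11], Liu–Zhu [16] and Zhuang [21] relate the K-stability of a covering to that of its quotient pair. This has recently been used to reprove and extend examples from [1], see [7]. The K-stability deductions are short, but they produce a metric only through the solution of the Yau–Tian–Donaldson conjecture [8, 9, 19]. Some of these methods also reach borderline cases outside Theorem A, which we do not treat.

### What is new

We prove the following statement, and deduce Theorem A from it in Section 4.

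**Theorem B.** *Suppose that each $M_i$ carries a Kähler form $\theta_i$ with*
$$\operatorname{Ric}\theta_i\ge\theta_i,\qquad [\pi_i^*\theta_i]=(1+\beta_i)\,2\pi c_1(M),\qquad \beta_i>0 .$$
*Suppose that $\big(\max_i|f_i|^{2/\beta_i}\big)^{-\lambda}$ is locally integrable on $M$ for some $\lambda>1$. Then $M$ has a $G$-invariant Kähler–Einstein metric.*

Here $\theta_i$ need not be Einstein, $R_i$ need not be proportional to $K_M$, and each covering keeps its own weight $\beta_i$.

The main contribution is the proof. We keep from [1] the idea of lifting an exponential inequality from the quotients, and simplify the argument in two ways.

1. **The Bando–Mabuchi and Ding–Tian theorems are not assumed.** At time $t<1$ of the continuity method on $M$, the inequality on $M_i$ is needed only with exponent $(t+\beta_i)/(1+\beta_i)<1$. For such exponents no bifurcation occurs. The inequality then follows, by exchanging two metrics, from a monotonicity lemma that is needed on $M$ anyway.

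2. **The a priori estimate is the integral of one pointwise inequality**, namely (7) below. This replaces the Hölder arguments, the $\alpha$-invariant and the properness criterion.

All energies are evaluated on smooth functions, so Bedford–Taylor theory is not needed. We use no geodesics, conical metrics, K-stability or invariant theory.

Lemmas 1 and 2 are known statements, and we prove them in full. Lemma 1 is the monotonicity argument of [4]. Lemma 2 is a form of the Ding–Tian inequality [12]; for twisted versions see [6]. The backward continuity method with a positive twisting form is used, for example, in [14]. Inequality (7) is a pointwise relative of the entropy estimates of Tian [18] and Berman [5].

## 2. Standard facts

Let $(X,\omega)$ be a compact connected Kähler manifold of dimension $n$. Write $dd^c=\sqrt{-1}\,\partial\bar\partial$ and $V=\int\omega^n$. For a smooth real function $u$ put
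$$\omega_u=\omega+dd^cu,\qquad \mathrm{MA}(u)=\omega_u^n/V,\qquad a_j(u)=\frac1V\int u\,\omega_u^j\wedge\omega^{n-j},$$
$$E(u)=\frac1{n+1}\sum_{j=0}^na_j(u),\qquad Q(u)=E(u)-a_n(u)=\int\big(E(u)-u\big)\,\mathrm{MA}(u).$$
In the notation of [1], $E=-F^0$ and $Q=I-J$. Let $\mathcal H=\{u:\omega_u>0\}$. We add a subscript when the reference form needs to be specified.

Integration by parts gives
$$\frac{d}{dt}E(u_t)=\int\dot u_t\,\mathrm{MA}(u_t).\tag{1}$$
Hence $E(u)-u$ is unchanged when a constant is added to $u$. Also $|E(u)-E(v)|\le\sup|u-v|$ whenever $\omega_u,\omega_v\ge0$.

For $u\in\mathcal H$, integration by parts gives $a_0\ge\dots\ge a_n$, and so $0\le a_0-a_n\le(n+1)Q$. Green's formula for $\omega$ gives $\sup u\le a_0+C_\omega$. Therefore $Q(u)\ge0$ and
$$\sup u\le a_n(u)+(n+1)Q(u)+C_\omega=E(u)+nQ(u)+C_\omega .\tag{2}$$

Let $\mu$ be a smooth positive volume form of mass one. Its Ricci form $\operatorname{Ric}\mu$ is $-dd^c\log$ of its density in holomorphic coordinates. For $t>0$ consider Aubin's equation
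$$\mathrm{MA}(\varphi)=e^{-t\varphi}\mu,\qquad\varphi\in\mathcal H.\tag{$*_t$}$$
A solution vanishes somewhere, because $\int e^{-t\varphi}\mu=1$. It also satisfies
$$\operatorname{Ric}\omega_\varphi-t\omega_\varphi=\operatorname{Ric}\mu-t\omega.\tag{3}$$
Write $\Delta=\operatorname{tr}_{\omega_\varphi}dd^c$. We use the three standard facts of the continuity method [3, 4, 20]; see also [18].

**(S) Start.** Equation $(*_t)$ is solvable for all small $t>0$. This is Yau's theorem together with the implicit function theorem.

**(O) Openness.** Suppose that $\operatorname{Ric}\mu>t\omega$ and that $\varphi$ solves $(*_t)$. By (3) and Bochner's formula, the nonzero eigenvalues of $-\Delta$ exceed $t$. Thus $\Delta+t$ is invertible, and $\varphi$ extends to a smooth family of solutions for parameters near $t$.

**(C) Compactness.** Suppose that $0<t_0\le t_1$ and $\operatorname{Ric}\mu\ge t_1\omega$. For every $A$, the set of pairs $(t,\varphi)$ solving $(*_t)$ with $t\in[t_0,t_1]$ and $Q(\varphi)\le A$ is compact in the $C^\infty$ topology.

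We recall why (C) holds. We have $\operatorname{Ric}\omega_\varphi\ge t_0\omega_\varphi$ and $\Delta\varphi\le n$. Myers' theorem and the lower bound for the Green function [4, §3] then give $\inf\varphi\ge a_n(\varphi)-C(n,t_0)$. By (2), the oscillation of $\varphi$ is bounded, and hence so is $\sup|\varphi|$. The Aubin–Yau estimates give the rest.

If a compact group of automorphisms preserves the data, the solutions in (S) and (O) can be taken invariant, by working in spaces of invariant functions.

Finally, we use Richberg's smoothing theorem [17] in the following form.

**(R)** Let $\psi$ be continuous on $X$. Suppose that outside a proper analytic subset $\psi$ is smooth and $\omega_\psi\ge0$. Then $\psi$ is a uniform limit of elements of $\mathcal H$.

Indeed, plurisubharmonicity of a continuous function extends across a proper analytic subset, so Richberg's theorem applies to $(1-\varepsilon)\psi$. See [10, Ch. I, §5].

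## 3. Proof of Theorem B

**Lemma 1.** *If $\tau>0$ and $\operatorname{Ric}\mu>\tau\omega$, then every solution $\varphi$ of $(*_\tau)$ satisfies $E(\varphi)\ge0$.*

*Proof.* Consider any smooth family of solutions $\varphi_t$ on an interval in $(0,\tau]$. Differentiating $(*_t)$ gives $\Delta\dot\varphi_t+t\dot\varphi_t=-\varphi_t$. By (1) and the eigenvalue bound in (O),
$$
\begin{aligned}
\frac d{dt}\big(tE(\varphi_t)\big)&=E(\varphi_t)-\int\varphi_t\,\mathrm{MA}(\varphi_t)=Q(\varphi_t)\ge0,\\
\frac d{dt}Q(\varphi_t)&=-\int\varphi_t\,\Delta\dot\varphi_t\,\mathrm{MA}(\varphi_t)=\int(\Delta\dot\varphi_t+t\dot\varphi_t)\,\Delta\dot\varphi_t\,\mathrm{MA}(\varphi_t)\ge0 .
\end{aligned}\tag{4}
$$
Let $T$ be the set of $t\in(0,\tau]$ for which $(*_t)$ has a solution $\psi$ with
$$Q(\psi)\le Q(\varphi),\qquad tE(\psi)\le\tau E(\varphi).$$
It contains $\tau$. By (O) and (4) it has no smallest element. By (C) a positive infimum would be attained, so $\inf T=0$.

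For $t\in T$ and $\psi$ as above we have $\sup\psi\ge0$, so (2) gives
$$\tau E(\varphi)\ge tE(\psi)\ge-t\big(nQ(\varphi)+C_\omega\big).$$
Let $t\to0$ in $T$. ∎

Exchanging the reference metric and the solution turns Lemma 1 into an exponential inequality.

**Lemma 2.** *Let $(N,\theta)$ be a compact connected Kähler manifold with $\operatorname{Ric}\theta\ge\theta$. For $0<s<1$ and $w\in\mathcal H_\theta$,*
$$\int_Ne^{s(E_\theta(w)-w)}\,\theta^n\le\int_N\theta^n .$$

*Proof.* Add a constant to $w$ so that $\mu=e^{-sw}\,\mathrm{MA}_\theta(0)$ has mass one. The claim becomes $E_\theta(w)\le0$.

Take $\omega=\theta_w$ as reference form. Then $-w$ solves $(*_s)$, and
$$\operatorname{Ric}\mu\ge\theta+s\,dd^cw=s\omega+(1-s)\theta>s\omega .$$
Lemma 1 gives $E_\omega(-w)\ge0$. By the definition of $E$, we have $E_\omega(-w)=-E_\theta(w)$. ∎

Now fix a $G$-invariant Kähler form $\omega\in2\pi c_1(M)$. From here on, $E$, $Q$, $\mathrm{MA}$ and $\mathcal H$ without subscripts refer to $(M,\omega)$.

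**Lemma 3.** *There is a constant $C$ such that, for every $i$, every $G$-invariant $\varphi\in\mathcal H$ and every $0<p<1+\beta_i$,*
$$\int_Me^{p(E(\varphi)-\varphi)}\,\pi_i^*\theta_i^n\le C .$$

*Proof.* Fix $i$ and write $\pi=\pi_i$, $\theta=\theta_i$, $b=1+\beta_i$. Choose a smooth $G_i$-invariant function $u$ with $\pi^*\theta=b\,\omega_u$.

For a smooth function $w$ on $M_i$ put $\hat w=u+b^{-1}\pi^*w$. Then $b\,\omega_{\hat w}=\pi^*\theta_w$, so $\pi$ pushes $\mathrm{MA}(\hat w)$ forward to $\mathrm{MA}_\theta(w)$. Integrating (1) along the segment from $0$ to $w$ gives
$$E(\hat w)=E(u)+b^{-1}E_\theta(w).\tag{5}$$

The invariant function $b(\varphi-u)$ equals $\pi^*\psi$ for a continuous function $\psi$ on $M_i$. Outside the branch locus, $\psi$ is smooth and $\theta_\psi>0$. By (R) there is $w\in\mathcal H_\theta$ with $|w-\psi|\le b$, that is, $|\hat w-\varphi|\le1$. Since $\omega_{\hat w}\ge0$, also $|E(\hat w)-E(\varphi)|\le1$. Hence (5) gives
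$$E(\varphi)-\varphi\le b^{-1}\pi^*\big(E_\theta(w)-w\big)+E(u)-\inf u+2 .$$
Multiply by $p$, exponentiate, and integrate against $\pi^*\theta^n$. Lemma 2 with $s=p/b$ gives the claim. ∎

*Proof of Theorem B.* Let $\mu$ be the volume form of mass one on $M$ with $\operatorname{Ric}\mu=\omega$. It is unique, hence $G$-invariant. Write
$$\pi_i^*\theta_i^n=\eta_i\,\mu,\qquad\rho=\max_i\eta_i^{1/\beta_i}.$$
The Jacobian of $\pi_i$ is a local equation of $R_i$, so locally $\eta_i$ is $|f_i|^2$ times a smooth positive function. The hypothesis therefore says that $\int\rho^{-\lambda}\mu<\infty$.

Let $\varphi$ be a $G$-invariant solution of $(*_t)$ with $0<t<1$, and put $y=E(\varphi)-\varphi$. By the definition of $Q$ and by Lemma 1,
$$\int y\,\mathrm{MA}(\varphi)=Q(\varphi),\qquad \mathrm{MA}(\varphi)=e^{-t\varphi}\mu\le e^{ty}\mu.\tag{6}$$
Since $\log x\le x$, outside the null set $\{\rho=0\}$ we have
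$$
\begin{aligned}
(\lambda-t)\,y&=\max_i\frac{\lambda}{\beta_i}\log\big(e^{\beta_iy}\eta_i\big)+\log\big(e^{-ty}\rho^{-\lambda}\big)\\
&\le\sum_i\frac\lambda{\beta_i}\,e^{\beta_iy}\eta_i+e^{-ty}\rho^{-\lambda}.
\end{aligned}\tag{7}
$$
Integrate against $\mathrm{MA}(\varphi)$ and use (6):
$$(\lambda-t)\,Q(\varphi)\le\sum_i\frac\lambda{\beta_i}\int_Me^{(t+\beta_i)y}\,\pi_i^*\theta_i^n+\int_M\rho^{-\lambda}\mu .$$
By Lemma 3 the right side is bounded independently of $t$ and $\varphi$. Since $\lambda-t>\lambda-1>0$, so is $Q(\varphi)$.

Let $t^*$ be the supremum of the $t\in(0,1)$ for which $(*_t)$ has a $G$-invariant solution. By (S), such $t$ exist. By the bound on $Q$ and (C), there is an invariant solution at $t^*$. Then (O) forces $t^*=1$. By (3), the solution at $t=1$ satisfies $\operatorname{Ric}\omega_\varphi=\omega_\varphi$. ∎

## 4. Proof of Theorem A

Choose $\theta_i$ with $\operatorname{Ric}\theta_i=\theta_i$. The Hurwitz formula $K_M=\pi_i^*K_{M_i}+R_i$ gives $[\pi_i^*\theta_i]=(1+\beta_i)2\pi c_1(M)$. Put $r=\max_i|f_i|^{2/\beta_i}$. By Theorem B it suffices to find $\lambda>1$ for which $r^{-\lambda}$ is locally integrable. This condition is unaffected by multiplying the $f_i$ by units. It is automatic away from $\bigcap R_i$, which proves **(a)**.

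**(d)** Locally we may assume $|f_i|\le1$. Then $r\ge\big(\frac1k\sum_i|f_i|^2\big)^{1/\beta}$, so any $\lambda$ with $1<\lambda<c\beta$ works.

For the other two cases, recall Cartan's lemma that a finite group action is linearizable near a fixed point. For $g\in G_i\setminus\{1\}$, let $D_g$ be the codimension-one part of the fixed locus of $g$. By linearization it is a smooth divisor, possibly empty. We have
$$R_i=\sum_{g\in G_i\setminus\{1\}}D_g.\tag{8}$$
Indeed, let $D$ be a prime divisor, and suppose that exactly $e$ elements of $G_i$ fix it pointwise. These elements form the stabilizer of a general point of $D$. In linearizing coordinates at that point, $\pi_i$ is $(z_1,\dots,z_n)\mapsto(z_1^e,z_2,\dots,z_n)$ and $D=\{z_1=0\}$. So both sides of (8) have multiplicity $e-1$ along $D$.

**(c)** By (8), near a point of $R_1$ we may take $f_1=\ell_1\cdots\ell_m$, where $1\le m\le d_1-1$ and each $\ell_j$ has nonzero differential. Then
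$$r^{-\lambda}\le\sum_j|\ell_j|^{-2m\lambda/\beta}.$$
So any $\lambda$ with $1<\lambda<\beta/(d_1-1)$ works.

**(b)** Near a point of $\bigcap R_i$, transversality gives coordinates in which we may take $f_i=z_i^{m_i}$. By (8), $1\le m_i\le d_i-1$. Put $\sigma=\sum_i\beta_i/m_i$. Multiplying the inequalities $|z_i|^2\le r^{\beta_i/m_i}$ gives
$$r^{-\lambda}\le|z_1\cdots z_k|^{-2\lambda/\sigma},$$
which is locally integrable for $0<\lambda<\sigma$. So any $\lambda$ with $1<\lambda<\sum_i\beta_i/(d_i-1)$ works, and such a $\lambda$ exists by hypothesis. ∎

In particular, the numerical condition in (b) can be weakened to $\sum_i\beta_i/(d_i-1)>1$.
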